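\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\newtheorem{step}{Step}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\bq}{\mathfrak q}
\newcommand{\qf}{\mathbf q}
\newcommand{\bU}{\mathbf U}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\dd}{\mathfrak d}
\newcommand{\mm}{\mathfrak m}
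\newcommand{\zz}{\mathfrak z}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\MaxSpec}{MaxSpec}

\begin{document}

\title[Poisson orders on large quantum groups: a short proof]
{Poisson orders on large quantum groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch, Angiono and Yakimov proved that every large quantum group is a Poisson order over a central Hopf subalgebra, and described the resulting Poisson algebraic group and its symplectic leaves. The class includes the quantum groups of De Concini--Kac--Procesi and their super analogues. We give a short proof of their theorem. The mixed Poisson brackets come from differentiating the cross relation of the Drinfeld double. The cotangent Lie algebra is reductive because each root vector lies in an $\mathfrak{sl}_2$-triple, and the grading determines its cobracket. The proof needs no restricted integral forms, Lusztig algebras or Serre relations, and no non-degeneracy assumption on the deformation.
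\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Poisson geometry at roots of unity}
De Concini, Kac and Procesi \cite{DKP,DP} showed that a quantized enveloping algebra at a root of unity is a finite module over the functions on a Poisson algebraic group, and that its fibres are isomorphic along symplectic leaves. Brown and Gordon \cite{BG} isolated the mechanism. A \emph{Poisson order} consists of an algebra $A$, a central Poisson subalgebra $Z$ over which $A$ is a finite module, and a linear map $a\mapsto D_a$ from $Z$ to the derivations of $A$ with $D_a|_Z=\{a,\cdot\}$.

\subsection{Large quantum groups}
In \cite{AAY} this picture was extended to \emph{large quantum groups} $U_\bq$. Here $\bq$ is a braiding matrix of size $\theta$ which has a finite-dimensional Nichols algebra and moves in a one-parameter family, and $U_\bq$ is the double built on the distinguished pre-Nichols algebra of \cite{An}. Such a matrix is of Cartan type, of super type, or of one of the modular types $\mathtt{wk}(4)$ and $\mathtt{br}(2)$.

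The precise setting is in Section \ref{sec:large}. For the statements we need the following objects.
\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
\item The rescaled Cartan roots of $\bq$ form a root system $\Phi\subset\Z^\theta$, with root lattice $Q$. Let $\g$ be the corresponding semisimple Lie algebra, $G$ its adjoint group, and $G^\circ\subset G$ the big cell.
\item A lattice $\Lambda\supseteq Q$ of rank $\theta$ specifies the group-likes of a central Hopf subalgebra $Z_\bq\subset U_\bq$. Set $M_\bq=\MaxSpec Z_\bq$ and $\cH_z=U_\bq/\mathfrak M_zU_\bq$, where $\mathfrak M_z$ is the maximal ideal of $z\in M_\bq$.
\item $\wt G$ is the connected reductive group with character lattice $\Lambda$ and roots $\Phi$. It has opposite Borel subgroups $B^\pm$, maximal torus $T=B^+\cap B^-$, Lie algebra $\wt\g\simeq\g\oplus\C^{\theta-\rk\g}$ and Cartan subalgebra $\wt\h$.
\end{itemize}

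\subsection{Main results}
We prove the main theorem of \cite[\S1.3]{AAY} in the following form.

\begin{maintheorem}\label{thm:A}
Let $U_\bq$ be a large quantum group.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item Specialization makes $(U_\bq,Z_\bq)$ a Poisson order and $M_\bq$ a connected Poisson algebraic group.
\item There is an isomorphism of algebraic groups $(b_+,b_-):M_\bq\to B^+\times B^-$, so $M_\bq$ is solvable. Its tangent Lie bialgebra is dual to a Lie bialgebra structure on $\wt\g\oplus\wt\h$ attached to the empty Belavin--Drinfeld triple.
\item There are a torus $S$ and a finite Galois covering $j:M_\bq\to G^\circ\times S$ such that the symplectic leaves are the connected components of the sets $j^{-1}(\cO\times\{s\})$, for conjugacy classes $\cO\subset G$ and $s\in S$. The leaves over a given pair $(\cO,s)$ form exactly one orbit of the Galois group and have dimension $\dim\cO$.
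\item All irreducible representations of $U_\bq$ are finite-dimensional, and $\Irr U_\bq=\bigsqcup_z\Irr\cH_z$. The algebras $\cH_z$ and $\cH_{z'}$ are isomorphic if $z,z'$ lie in the same leaf. More generally, they are isomorphic if $b_+(z)b_-(z)^{-1}$ and $b_+(z')b_-(z')^{-1}$ are conjugate in $\wt G$.
\end{enumerate}
\end{maintheorem}

The companion results of \cite{AAY} for the Borel and unipotent subalgebras follow with little extra work.

\begin{maintheorem}\label{thm:B}
The pairs $(U_\bq^\geqslant,Z_\bq^\geqslant)$ and $(U_\bq^+,Z_\bq^+)$ are Poisson orders, over $B^+$ and $B^+/T$ respectively. Translations by $T$ preserve both Poisson structures.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item The $T\times T$-orbits of symplectic leaves of $B^+$ are the double Bruhat cells $B^+\cap B^-wB^-$, for $w$ in the Weyl group. Under the non-degeneracy assumption of \cite{AAY}, either copy of $T$ gives the same orbits.
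\item The $T$-orbits of symplectic leaves of $B^+/T\subset\wt G/B^-$ are the open Richardson varieties $(B^+B^-\cap B^-wB^-)/B^-$.
\end{enumerate}
In both cases the fibres of the Poisson order over one orbit are isomorphic algebras. The same holds with the signs exchanged.
\end{maintheorem}

\begin{remark*}
Our formulation differs from that of \cite{AAY} in two places.
\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
\item There the Borel subgroups are taken in $G$ or $G\times\C^\times$. Our $B^\pm$ are isomorphic to Borel subgroups of $G\times(\C^\times)^{\theta-\rk\g}$ whenever $\Lambda/Q$ is torsion-free, and $\Lambda$ can always be so chosen. The lattice defined in \cite{AAY} can have torsion modulo $Q$ (Remark \ref{rem:lattice}), so we allow every $\Lambda$.
\item In \cite[\S8.1]{AAY} the whole preimage of a conjugacy class is said to be one leaf. Connected components are needed already for $\theta=1$ (Remark \ref{rem:rank1}). Corollary \ref{cor:bij} restores the bijection between leaves and conjugacy classes, using a group isogenous to $G\times S$.
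\end{enumerate}
\end{remark*}

\subsection{Strategy and organization}
The proof in \cite{AAY}, the only earlier one in this generality that we know, constructs dual PBW bases of restricted and non-restricted integral forms. It identifies the restricted specializations with Lusztig algebras, and then applies the determination in \cite{AAR} of their Lie algebras. It also compares lists of defining relations, chooses a non-degenerate deformation type by type, and treats type super $A$ separately. None of this is needed below.

From the theory of Nichols algebras we use two things. One is the structure theory of $U_\bq$ that predates \cite{AAY}, stated in Theorem \ref{thm:known}. The other is property (H2) of the families, which is visible on their Dynkin diagrams. The argument has four steps.

\begin{step}
The algebra $U_\bq$ is a specialization of its generic version, because both map isomorphically to their largest common quotient (Section \ref{sec:spec}).
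\end{step}

\begin{step}
The algebra $Z_\bq^+$ consists of the central elements of $U_\bq$ lying in $U_\bq^+$, so it is closed under the bracket. The derivative of the cross relation of the double gives all mixed brackets at once (Section \ref{sec:orders}).
\end{step}

\begin{step}
Each root vector of the cotangent Lie algebra lies in an $\mathfrak{sl}_2$-triple, which forces the Lie algebra to be reductive. The grading gives the cobracket, and we write down its $r$-matrix (Section \ref{sec:group}).
\end{step}

\begin{step}
The $r$-matrix yields the maps $b_\pm$, and one classical formula for the dressing vector fields yields all the symplectic leaves (Section \ref{sec:geometry}).
\end{step}

Several ingredients are borrowed. The induction in Step 1 is Lusztig's argument for PBW monomials \cite{Lu}, also used in \cite{HY,An}. Moving a rank one bracket by Lusztig isomorphisms is done in \cite{DKP,AAY}. In Cartan type, Gavarini \cite{Ga} and Tanisaki \cite{T1,T2} studied the Poisson structure through Hopf pairings. Losev, Tsymbaliuk and Vu \cite{LTV} recently used pairings for a modified form of the quantum group, whose Frobenius center has a big cell as its spectrum, as in Corollary \ref{cor:bij}. Step 4 is the method of Semenov-Tian-Shansky \cite{STS,RS}, which \cite{DKP,AAY} also follow.

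\subsection*{Notations}
We set $\I=\{1,\dots,\theta\}$ and denote by $(\alpha_i)$ the standard basis of $\Z^\I$. We write $\Delta a=a_{(1)}\otimes a_{(2)}$ and $x\wedge y=x\otimes y-y\otimes x$. Also $(n)_q=1+\dots+q^{n-1}$ and $(n)^!_q=(1)_q\cdots(n)_q$.

\section{Large quantum groups and their central subalgebras}\label{sec:large}
This section fixes the hypotheses and states the known results on which the proof rests.

\subsection{Families of braiding matrices}
Let $\bq=(q_{ij})$ be a complex braiding matrix with finite-dimensional Nichols algebra, viewed as a bicharacter of $\Z^\I$. Its Cartan matrix is given by $c_{ii}=2$ and
\[
c_{ij}=-\min\{n\ge0:(n+1)_{q_{ii}}(1-q_{ii}^nq_{ij}q_{ji})=0\},\qquad i\ne j.
\]
The reflections are $s_i(\alpha_j)=\alpha_j-c_{ij}\alpha_i$ and $\rho_i\bq=\bq(s_i\,\cdot,s_i\,\cdot)$. They generate the Weyl groupoid, and the \emph{roots} are the images of the $\alpha_i$ under its elements. In particular roots are primitive vectors. A vertex $i$ is \emph{Cartan} if $q_{ij}q_{ji}=q_{ii}^{c_{ij}}$ for all $j$, and the \emph{Cartan roots} are the images of Cartan vertices. Put
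\[
N_\beta=\ord\bq(\beta,\beta)\ge2,\qquad
\Phi_+=\{N_\beta\beta:\beta\text{ a positive Cartan root}\},
\]
and let $\Phi=\Phi_+\cup-\Phi_+$ and $Q=\Z\Phi$. Distinct Cartan roots give distinct elements of $\Phi$.

A family through $\bq$ is a matrix $\qf$ of monomials in a variable $\nu$ which equals $\bq$ at some $\nu=\xi$. With $\hbar=1-\nu/\xi$ this means
\[
\qf(\alpha,\beta)=\bq(\alpha,\beta)(1-\hbar)^{t(\alpha,\beta)}
\]
for an integral bilinear form $t$ on $\Z^\I$. We set $(\alpha,\beta)=t(\alpha,\beta)+t(\beta,\alpha)$. The matrices defining large quantum groups \cite[\S4]{AAY} satisfy the following conditions, which we assume throughout.
\begin{enumerate}[label=\rm(H\arabic*)]
\item $\qf$ and $\bq$ have the same Cartan matrix, also after any sequence of reflections. Hence they have the same roots.
\item A root $\beta$ is Cartan for $\bq$ if and only if $t(\beta,\beta)\neq0$.
\item $Q$ lies in $\operatorname{Rad}\bq=\{\lambda:\bq(\lambda,\cdot)=\bq(\cdot,\lambda)=1\}$.
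\end{enumerate}
Condition (H1) is part of the definition of a family, and (H3) is the centrality hypothesis of \cite{AAY}. For (H2), suppose that $\qf_{ii}$ is not constant. Then no $(n+1)_{\qf_{ii}}$ vanishes, so $\qf_{ij}\qf_{ji}=\qf_{ii}^{c_{ij}}$ for all $j$, and $i$ is Cartan. Applying reflections we also get
\begin{equation}\label{eq:cartan}
\qf(\lambda,\beta)\qf(\beta,\lambda)\in\qf(\beta,\beta)^\Z
\qquad\text{if }\lambda\in\Z^\I,\ \beta\text{ is a root and }t(\beta,\beta)\ne0.
\end{equation}
The converse in (H2) is seen on the Dynkin diagrams of the families \cite{H1,AA}. A constant vertex label is $-1$, or a primitive cube root of $1$ in type $\mathtt{br}(2)$. Such a vertex lies on an edge whose label at $\xi$ is not a power of the vertex label.

The non-degeneracy assumption of \cite{AAY} says that $t|_{Q\times Q}$ is non-degenerate. We do not impose it.

Finally, we fix a subgroup $\Lambda$ of finite index in $\Z^\I$ with $Q\subseteq\Lambda\subseteq\operatorname{Rad}\bq$. All these hypotheses are preserved when $\bq$, $\qf$ and $\Lambda$ are reflected together.

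\begin{remark}\label{rem:lattice}
The choice in \cite{AAY} is $\Lambda=Q+\mathtt N\Z^\I$, where $\mathtt N$ is the least common multiple of the $N_\beta$ over all roots. It is allowed: after reflections at most one vertex is not Cartan, and then (H3) gives $q_{ij}^{\mathtt N}=1$. One may instead add to $Q$ a maximal set of vectors of $\mathtt N\Z^\I$ that are independent modulo $\mathbb QQ$; then $\Lambda/Q$ is torsion-free.

The first choice can have torsion. In type $\mathbf D(2,1;\alpha)$ with vertex labels $\xi,-1,\xi$ and $\ord\xi=4$, we have $\mathtt N=4$ and $Q=\langle4\alpha_1,4\alpha_3,2\alpha_1+4\alpha_2+2\alpha_3\rangle$. This lattice has rank $3$ and does not contain $4\alpha_2$.
\end{remark}

\subsection{The algebras}
Let $\cU_\bq$ be generated by $e_i,f_i$ and commuting invertible elements $K_i,L_i$, for $i\in\I$, subject to
\begin{gather*}
K_ie_j=q_{ij}e_jK_i,\qquad L_ie_j=q_{ji}e_jL_i,\qquad
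K_if_j=q_{ij}^{-1}f_jK_i,\qquad L_if_j=q_{ji}^{-1}f_jL_i,\\
[e_i,f_j]=\delta_{ij}(K_i-L_i^{-1}).
\end{gather*}
It is a $\Z^\I$-graded Hopf algebra with $\deg e_i=\alpha_i=-\deg f_i$, group-likes $K_\lambda,L_\lambda$ ($\lambda\in\Z^\I$) of degree $0$, and
\[
\Delta e_i=e_i\otimes1+K_i\otimes e_i,\qquad \Delta f_i=1\otimes f_i+f_i\otimes L_i^{-1}.
\]
The large quantum group $U=U_\bq$ is the quotient by the relations of the distinguished pre-Nichols algebras in the $e_i$ and in the $f_i$. The generic algebra $U_\qf$ is defined over $\C(\hbar)$ in the same way, with $\qf$ in place of $\bq$ and with the relations of the Nichols algebras. The superscripts $+,-,0,\geqslant,\leqslant$ denote the subalgebras generated by the $e_i$; the $f_i$; the $K_\lambda,L_\lambda$; the $e_i,K_\lambda$; and the $f_i,L_\lambda$.

Set $\wt N_\beta=\infty$ if $\beta$ is a Cartan root and $\wt N_\beta=N_\beta$ otherwise. By (H2), $\wt N_\beta=\ord\qf(\beta,\beta)$. So the results of \cite{H2,HY} for $U_\qf$ and those of \cite[Propositions 10, 21, Theorems 11, 23, 29, 31, 33]{An} for $U_\bq$ read as follows.

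\begin{theorem}\label{thm:known}
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item For $A=\cU_\bq,U_\bq,U_\qf$, multiplication $A^+\otimes A^0\otimes A^-\to A$ is bijective, and the $K_\lambda L_\mu$ form a basis of $A^0$.

\item There is a bilinear form $\tau$ on $U_\qf^\geqslant\times U_\qf^\leqslant$ which pairs degree $\gamma$ only with degree $-\gamma$ and satisfies
\begin{gather}
\tau(e_i,f_j)=-\delta_{ij},\qquad\tau(K_\lambda,L_\mu)=\qf(\lambda,\mu)^{-1},\notag\\
\tau(a,bb')=\tau(a_{(1)},b)\tau(a_{(2)},b'),\qquad
\tau(aa',b)=\tau(a,b_{(2)})\tau(a',b_{(1)}),\label{eq:pairing}\\
\tau(a_{(1)},b_{(1)})\,b_{(2)}a_{(2)}=a_{(1)}b_{(1)}\,\tau(a_{(2)},b_{(2)}).\label{eq:cross}
\end{gather}

\item There are algebra isomorphisms $T_i:U_{\rho_i\bq}\to U_\bq$ and $T_i:U_{\rho_i\qf}\to U_\qf$ with
\[
T_iK_\lambda=K_{s_i\lambda},\quad T_iL_\lambda=L_{s_i\lambda},\quad
T_i^{-1}e_i=K_i^{-1}f_i,\quad T_i^{-1}f_i=e_iL_i.
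\]
In both cases $T_i^{\pm1}$ are given on generators by the same formulas, which depend only on the Cartan matrix. Their coefficients are Laurent polynomials in the entries of the braiding matrix, divided by factors that are non-zero by the definition of $c_{ij}$.

\item Let $(i_1,\dots,i_\ell)$ be a reduced word in the Weyl groupoid and $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. In both $U_\bq$ and $U_\qf$, the element $e_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}e_{i_k}$ has degree $\beta_k$ and lies in the positive part. For a longest word, the $\beta_k$ list the positive roots, and the monomials
\begin{equation}\label{eq:pbw}
e_{\beta_\ell}^{n_\ell}\cdots e_{\beta_1}^{n_1},\qquad0\le n_k<\wt N_{\beta_k},
\end{equation}
form a basis of the positive part. The same holds for $f_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}f_{i_k}$ and the negative part.

\item For $\gamma=N_\beta\beta\in\Phi_+$, the elements $E_\gamma=e_\beta^{N_\beta}$ and $F_\gamma=f_\beta^{N_\beta}$ are central in $U$. They generate polynomial algebras $Z^+$ and $Z^-$ respectively, and the homogeneous components satisfy
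\begin{equation}\label{eq:coprod}
\Delta Z^+_\gamma\subseteq\sum_{\gamma'+\gamma''=\gamma}Z^+_{\gamma'}K_{\gamma''}\otimes Z^+_{\gamma''},\qquad
\Delta Z^-_{-\gamma}\subseteq\sum_{\gamma'+\gamma''=\gamma}Z^-_{-\gamma'}\otimes Z^-_{-\gamma''}L_{\gamma'}^{-1}.
\end{equation}
Moreover $Z^+=\bigcap_i\ker\partial_i$, where the maps $\partial_i,\partial_i':U^+\to U^+$ are defined by $[u,f_i]=\partial_i(u)K_i-L_i^{-1}\partial'_i(u)$. The analogous statement holds for $Z^-$.
\end{enumerate}
\end{theorem}

By (a) and (e), $Z^\pm$ is exactly the set of central elements of $U$ that lie in $U^\pm$. Define the central Hopf subalgebras
\[
Z^\geqslant=Z^+[K_\lambda:\lambda\in\Lambda],\qquad
Z^\leqslant=Z^-[L_\lambda:\lambda\in\Lambda],\qquad
Z=Z_\bq=Z^\geqslant\otimes Z^\leqslant.
\]
By (a) and (d), $U$ is free of finite rank over $Z$, and $U^\star$ is free of finite rank over $Z^\star$ for $\star\in\{\geqslant,\leqslant,+,-\}$. The group $M=\MaxSpec Z$ is connected, and it is the product of the spectra $M^\geqslant$ and $M^\leqslant$ of the two factors.

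\section{The specialization}\label{sec:spec}
Here we recover $U$ from the generic algebra. The statement is that of \cite[Theorem 5.7]{AAY} over a local ring, but the proof does not look at the defining relations.

Let $R=\C[\hbar]_{(\hbar)}$, and let $\bU\subset U_\qf$ be the Hopf $R$-subalgebra generated by the $e_i,f_i,K_\lambda,L_\lambda$. The homogeneous components of $\bU^\pm$ are finitely generated and torsion-free over the discrete valuation ring $R$, hence free. The commutation relations and Theorem \ref{thm:known}(a) then give $\bU=\bU^+\otimes_R\bU^0\otimes_R\bU^-$. By (H1), the denominators in Theorem \ref{thm:known}(c) are units of $R$. So the $T_i$ restrict to isomorphisms between these $R$-forms.

\begin{theorem}\label{thm:spec}
Matching the generators gives an isomorphism of Hopf algebras $U\simeq\bU/\hbar\bU$, compatible with the $T_i$.
\end{theorem}

\begin{proof}
Put $U'=\bU/\hbar\bU$. By Theorem \ref{thm:known}(d), $U^\pm$ and $U'^\pm$ have the same Hilbert series. Both $U$ and $U'$ are quotients of $\cU=\cU_\bq$ by ideals of the form $\mathcal I^+\cU^0\cU^-+\cU^+\cU^0\mathcal I^-$, with $\mathcal I^\pm\subset\cU^\pm$ graded. The sum of the two ideals has this form too. So the quotient $\overline U$ by the sum has a triangular decomposition.

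The maps $T_i^{\pm1}$ have the same formulas on $U$ and on $U'$, so they descend to the algebras $\overline U$. For $n<\wt N_{\alpha_i}$, the elements $e_i^n$ and $f_i^n$ are non-zero in both $U$ and $U'$. They span their degrees in $\cU^\pm$, so they remain non-zero in $\overline U$.

We claim that, for any reduced word, the monomials \eqref{eq:pbw} are linearly independent in $\overline U$. We use induction on $\ell$, for all reflections of $\bq$ at once. With $i=i_1$, a linear relation reads
\[
\sum_{n<\wt N_{\alpha_i}}T_i(u_n)\,e_i^n=0,
\]
where $u_n$ is a combination of the monomials for $(i_2,\dots,i_\ell)$ and so lies in the positive part. Applying $T_i^{-1}$ gives $\sum_nu_n(K_i^{-1}f_i)^n=0$. By the triangular decomposition every $u_n$ is zero, and the induction hypothesis proves the claim.

Thus $U^+\to\overline U{}^+$ is bijective. Comparing Hilbert series, so is $U'^+\to\overline U{}^+$. For the negative parts argue in the same way, with the monomials in the reverse order. Hence $U\simeq\overline U\simeq U'$.
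\end{proof}

\section{The Poisson orders}\label{sec:orders}
In this section we prove Theorem \ref{thm:A}(a) and obtain the few brackets needed later.

We use the standard construction of \cite[\S11]{DP}, \cite[\S2.2]{BG}. Choose linear lifts $a\mapsto\tilde a$ from $U$ to $\bU$, compatible with the grading and the triangular decomposition. For central $a\in U$, the formula
\[
D_a(u)=\hbar^{-1}[\tilde a,\tilde u]\bmod\hbar
\]
defines a derivation of $U$. Then $\{a,b\}=D_a(b)$ is a Poisson bracket on the center of $U$, independent of the lifts. The $T_i$ preserve it because they are defined over $R$. For the same reason $\Delta\{a,b\}=\{\Delta a,\Delta b\}$ for $a,b\in Z$. Since $U$ is finite over $Z$, Theorem \ref{thm:A}(a) follows from the next result.

\begin{proposition}\label{prop:closed}
The algebras $Z^\pm$, $Z^\geqslant$, $Z^\leqslant$ and $Z$ are closed under the bracket.
\end{proposition}

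\begin{proof}
The bracket of two elements of $Z^\pm$ is central and lies in $U^\pm$. Hence it lies in $Z^\pm$. For $\lambda\in\Lambda$ and $u\in Z$ of degree $\gamma$, we have $\qf(\lambda,\gamma)=(1-\hbar)^{t(\lambda,\gamma)}$ and $\qf(\gamma,\lambda)=(1-\hbar)^{t(\gamma,\lambda)}$, so
\begin{equation}\label{eq:torus}
\{K_\lambda,u\}=-t(\lambda,\gamma)K_\lambda u,\qquad
\{L_\lambda,u\}=-t(\gamma,\lambda)L_\lambda u.
\end{equation}
It remains to treat $\{a,b\}$ for $a\in Z^\geqslant$ and $b\in Z^\leqslant$.

By \eqref{eq:pairing}, $\tau$ takes values in $R$ on $\bU^\geqslant\times\bU^\leqslant$. Write $\tau=\eps\otimes\eps+\sigma$. We claim that
\begin{equation}\label{eq:sigma}
\sigma(\tilde a,\bU^\leqslant)\subseteq\hbar R,\qquad
\sigma(\bU^\geqslant,\tilde b)\subseteq\hbar R.
\end{equation}
Modulo $\hbar$, the identity $\tau(a,y)=\eps(a)\eps(y)$ holds for $y=L_\mu$, because $\Lambda\subseteq\operatorname{Rad}\bq$. It holds for $y=f_i$, because $Z^\geqslant$ is zero in degree $\alpha_i$. It passes to products by \eqref{eq:pairing}, because $Z^\geqslant$ is a subcoalgebra. The second inclusion is symmetric.

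By \eqref{eq:sigma}, the scalar $\omega(a,b)=\hbar^{-1}\sigma(\tilde a,\tilde b)\bmod\hbar$ is defined and independent of the lifts. The cross relation \eqref{eq:cross} says that
\[
[\tilde a,\tilde b]=\sigma(\tilde a_{(1)},\tilde b_{(1)})\,\tilde b_{(2)}\tilde a_{(2)}
-\tilde a_{(1)}\tilde b_{(1)}\,\sigma(\tilde a_{(2)},\tilde b_{(2)}).
\]
Up to multiples of $\hbar$, the tensors $\Delta\tilde a$ and $\Delta\tilde b$ are sums of tensor products of lifts from $Z^\geqslant$ and $Z^\leqslant$. By \eqref{eq:sigma}, those multiples of $\hbar$ contribute only to $\hbar^2\bU$. Therefore
\begin{equation}\label{eq:mixed}
\{a,b\}=\omega(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}-a_{(1)}b_{(1)}\,\omega(a_{(2)},b_{(2)}),
\end{equation}
and this lies in $Z$.
\end{proof}

\begin{lemma}\label{lem:sl2}
For $\gamma\in\Phi_+$, the bracket $\{E_\gamma,F_\gamma\}$ is a non-zero multiple of $K_\gamma-L_\gamma^{-1}$.
\end{lemma}

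\begin{proof}
The $T_i$ preserve brackets, so we may assume that $\gamma=N\alpha_i$, where $i$ is a Cartan vertex and $N=N_{\alpha_i}$. By \eqref{eq:coprod},
\begin{equation}\label{eq:primitive}
\Delta E_\gamma=E_\gamma\otimes1+K_\gamma\otimes E_\gamma,\qquad
\Delta F_\gamma=1\otimes F_\gamma+F_\gamma\otimes L_\gamma^{-1}.
\end{equation}
The form $\omega$ is graded and vanishes when one argument is $1$. So \eqref{eq:mixed} gives $\{E_\gamma,F_\gamma\}=\omega(E_\gamma,F_\gamma)(L_\gamma^{-1}-K_\gamma)$. By \eqref{eq:pairing} and the quantum binomial formula, $\tau(e_i^N,f_i^N)=(-1)^N(N)^!_{\qf_{ii}}$. This has a simple zero at $\hbar=0$, since $\ord q_{ii}=N$ and $t(\alpha_i,\alpha_i)\ne0$. Thus $\omega(E_\gamma,F_\gamma)\neq0$.
\end{proof}

\section{The Poisson algebraic group}\label{sec:group}
We now prove Theorem \ref{thm:A}(b). We find the cotangent Lie algebra of $M$ first, then its cobracket, and then the group.

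\subsection{The cotangent Lie algebra}
Let $\mm$ be the Lie algebra of $M$, and let $\dd=\mm^*=J/J^2$ with $J=Z\cap\ker\eps$. Write $da$ for the class of $a-\eps(a)$. The Lie bialgebra structure of $\dd$ is
\[
[da,db]=d\{a,b\},\qquad\delta(da)=da_{(1)}\wedge da_{(2)}.
\]
Set $k_\lambda=dK_\lambda$ and $l_\lambda=dL_\lambda$; these are additive in $\lambda\in\Lambda$. For $\gamma\in\Phi_+$ set $y_\gamma=dE_\gamma$. By Lemma \ref{lem:sl2} there is a non-zero multiple $x_\gamma$ of $dF_\gamma$ with
\[
[x_\gamma,y_\gamma]=h_\gamma:=k_\gamma+l_\gamma.
\]
The Lie algebra $\dd$ is $\Z^\I$-graded. Its homogeneous components are the lines $\C x_\gamma$ and $\C y_\gamma$, and the $2\theta$-dimensional abelian subalgebra $\dd_0$ spanned by the $k_\lambda$ and $l_\lambda$. By \eqref{eq:torus}, $\dd_0$ acts on $x_\gamma$ and $y_\gamma$ with weights $\wh\gamma$ and $-\wh\gamma$, where
\[
\wh\gamma(k_\lambda+l_\mu)=t(\lambda,\gamma)+t(\gamma,\mu).
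\]
In particular $\wh\gamma(h_{\gamma'})=(\gamma,\gamma')$. By (H2), $(\gamma,\gamma)\ne0$, so $x_\gamma,h_\gamma,y_\gamma$ span a copy of $\mathfrak{sl}_2$.

\begin{proposition}\label{prop:reductive}
The Lie algebra $\dd$ is reductive, with Cartan subalgebra $\dd_0$. The map $\gamma\mapsto\wh\gamma$ is injective on $\C\Phi$ and identifies $\Phi$ with the root system of $\dd$.
\end{proposition}

\begin{proof}
The solvable radical $\mathfrak r$ is stable under automorphisms, so it is graded. It contains no $x_\gamma$ or $y_\gamma$, since it would then contain an $\mathfrak{sl}_2$. So $\mathfrak r\subseteq\dd_0$. Then $[\mathfrak r,x_\gamma]\subseteq\mathfrak r\cap\C x_\gamma=0$, and likewise $[\mathfrak r,y_\gamma]=0$. Thus $\mathfrak r$ is central and $\dd$ is reductive.

The subalgebra $\dd_0$ acts diagonally and is its own centralizer. So it is a Cartan subalgebra, with roots $\pm\wh\gamma$.

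Any linear form $\varphi$ on $\C\Phi$ defines, through the grading, a derivation of $\dd$ which kills $\dd_0$ and multiplies $x_\gamma$ by $\varphi(\gamma)$. On the semisimple algebra $[\dd,\dd]$ this derivation is inner, so it equals $\ad H$ for some $H\in\dd_0$. Hence $\varphi(\gamma)=\wh\gamma(H)$ for all $\gamma\in\C\Phi$. Since $\varphi$ is arbitrary, injectivity follows.
\end{proof}

This reproves, for the matrices considered here, the theorem of \cite{AAR} that $\Phi$ is a root system. Its Cartan integers are $2(\gamma',\gamma)/(\gamma,\gamma)$, and $\Phi_+$ is a positive system. From now on we identify $\g$ with $[\dd,\dd]$, and let $\n^+$ and $\n^-$ be spanned by the $x_\gamma$ and the $y_\gamma$ respectively. The center $\zz$ of $\dd$ has dimension $2\theta-\rk\g$, so
\[
\dd=\g\oplus\zz\simeq\wt\g\oplus\wt\h.
\]

\subsection{The $r$-matrix}
Let $\kappa$ be the Killing form of $\g$. Invariance gives $\kappa(h_\gamma,h_{\gamma'})=\kappa(x_\gamma,y_\gamma)(\gamma,\gamma')$. The left side is symmetric in $\gamma$ and $\gamma'$, so $\kappa(x_\gamma,y_\gamma)$ is constant on each simple factor. Rescale $\kappa$ on each factor so that these constants are $1$, and add any non-degenerate symmetric form on $\zz$. The resulting invariant form $\langle\cdot,\cdot\rangle$ on $\dd$ has Casimir tensor
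\[
\Omega=\Omega_0+\sum_{\gamma\in\Phi_+}(x_\gamma\otimes y_\gamma+y_\gamma\otimes x_\gamma),
\qquad\Omega_0\in\dd_0\otimes\dd_0,\quad(\wh\gamma\otimes\id)\Omega_0=h_\gamma.
\]

The expression $\wh{\gamma'}(l_\gamma-k_\gamma)=t(\gamma',\gamma)-t(\gamma,\gamma')$ is skew-symmetric, and $\gamma\mapsto\wh\gamma$ is injective. So there is $\varsigma\in\wedge^2\dd_0$ with $(\wh\gamma\otimes\id)\varsigma=\frac12(l_\gamma-k_\gamma)$ for all $\gamma\in Q$. Then $r_0=\frac12\Omega_0+\varsigma$ satisfies
\begin{equation}\label{eq:r0}
(\wh\gamma\otimes\id)r_0=l_\gamma,\qquad(\id\otimes\wh\gamma)r_0=k_\gamma.
\end{equation}
Set
\[
r=r_0+\sum_{\gamma\in\Phi_+}y_\gamma\otimes x_\gamma.
\]
This is the solution of the classical Yang--Baxter equation attached to the empty Belavin--Drinfeld triple and the continuous parameter $r_0$ \cite{BD}. It is factorizable, since $r+r^{21}=\Omega$.

\begin{proposition}\label{prop:r}
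For all $x\in\dd$ we have $\delta(x)=[x\otimes1+1\otimes x,r]$.
\end{proposition}

\begin{proof}
Both sides are $1$-cocycles and vanish on $\dd_0$. So it suffices to compare them on $x_\gamma$ and $y_\gamma$ for simple $\gamma$. Such a $\gamma$ is not a sum of two or more elements of $\Phi_+$, so \eqref{eq:coprod} reduces to \eqref{eq:primitive}. Hence
\[
\delta(x_\gamma)=l_\gamma\wedge x_\gamma,\qquad\delta(y_\gamma)=k_\gamma\wedge y_\gamma.
\]
On the other side, the terms in $\n^-\otimes\n^+$ cancel by the invariance of $\Omega$. By \eqref{eq:r0}, what remains is
\begin{align*}
[x_\gamma\otimes1+1\otimes x_\gamma,r]&=h_\gamma\otimes x_\gamma-x_\gamma\otimes l_\gamma-k_\gamma\otimes x_\gamma=l_\gamma\wedge x_\gamma,\\
[y_\gamma\otimes1+1\otimes y_\gamma,r]&=-y_\gamma\otimes h_\gamma+y_\gamma\otimes l_\gamma+k_\gamma\otimes y_\gamma=k_\gamma\wedge y_\gamma.\qedhere
\end{align*}
\end{proof}

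By the Yang--Baxter equation, the maps
\[
r_+(X)=(X\otimes\id)r,\qquad r_-(X)=-(\id\otimes X)r
\]
are homomorphisms of Lie algebras $\mm\to\dd$.

\subsection{The group}
We first check that $\wt G$ exists. Let $\lambda\in\Lambda$ and $\gamma=N_\beta\beta\in\Phi$. By \eqref{eq:cartan}, $\qf(\lambda,\beta)\qf(\beta,\lambda)=\qf(\beta,\beta)^n$ for some $n\in\Z$. Setting $\hbar=0$ shows that $N_\beta$ divides $n$. Comparing exponents of $1-\hbar$ gives
\[
2(\lambda,\gamma)/(\gamma,\gamma)=n/N_\beta\in\Z.
\]
So $\Lambda$, $\Phi$ and the coroots $2(\cdot,\gamma)/(\gamma,\gamma)$ form a root datum. It defines $\wt G$, with $T=\Hom(\Lambda,\C^\times)$. We identify $[\wt\g,\wt\g]$ with $\g$, so that the unipotent radical $N^\pm$ of $B^\pm$ has Lie algebra $\n^\pm$.

\begin{proposition}\label{prop:group}
There are isomorphisms $b_+:M^\geqslant\to B^+$ and $b_-:M^\leqslant\to B^-$ of algebraic groups with $\lambda\circ b_+=K_\lambda$ and $\lambda\circ b_-=L_\lambda^{-1}$ for $\lambda\in\Lambda$. Viewed as maps on $M$, they satisfy: $db_\pm(X)\in\wt\g$ and $r_\pm(X)\in\dd$ have the same component in $\g$, for all $X\in\mm$.
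\end{proposition}

\begin{proof}
The inclusion of the degree zero part of $Z^\geqslant$ and the projection onto it are Hopf maps. They give $M^\geqslant=M^+\rtimes T$. The group $M^+$ is unipotent, because its coordinate ring is a connected graded Hopf algebra.

Its Lie algebra is spanned by the vectors $Y_\gamma$ dual to the $y_\gamma$, and by \eqref{eq:coprod} $T$ acts on $Y_\gamma$ with weight $\gamma$. Since $r_+(Y_\gamma)=x_\gamma$, the map $r_+$ restricts to a $T$-equivariant isomorphism from this Lie algebra onto $\n^+$. Exponentiating gives $b_+:M^+\rtimes T\to N^+\rtimes T$.

By construction $db_+$ and $r_+$ agree on the $Y_\gamma$, and both vanish on the vectors $X_\gamma$ dual to the $x_\gamma$. For $H\in\dd_0^*$, \eqref{eq:r0} gives $\wh\gamma(r_+H)=H(k_\gamma)=\gamma(db_+H)$ for all $\gamma\in\Phi$. This proves the last assertion for $b_+$.

For $b_-$ the argument is the same. Here $X_\gamma$ has weight $L_\gamma$, while $r_-(X_\gamma)=-y_\gamma$ and $\wh\gamma(r_-H)=-H(l_\gamma)$.
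\end{proof}

Propositions \ref{prop:reductive}, \ref{prop:r} and \ref{prop:group} prove Theorem \ref{thm:A}(b).

\section{Symplectic leaves and representations}\label{sec:geometry}
In this section we deduce the remaining statements from one formula for the dressing vector fields.

\subsection{Dressing vector fields}
Let $\pi$ be the Poisson bivector of $M$. For $x\in\dd$ let $x^R$ be the right-invariant $1$-form with value $x$ at the identity, and put $v_x=-\pi(x^R,\cdot)$. These fields span the tangent spaces to the symplectic leaves. Write $\bar x$ for the component of $x$ in $\g$.

We need two classical facts about the double $\mm\oplus\dd$, with its canonical invariant form and the adjoint action of $M$.
\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
\item For any connected Poisson algebraic group, Drinfeld's formula holds (see \cite[Proposition 2.1]{T2}):
\[
\pi_m(x^R,y^R)=-\langle\pr_\mm\Ad_m^{-1}x,\Ad_m^{-1}y\rangle .
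\]
Equivalently, $v_x(m)$ is the left translate to $m$ of $\pr_\mm\Ad_m^{-1}x$.
\item If $\dd$ is factorizable, then $X+x\mapsto(r_+X+x,\,r_-X+x)$ is a Lie algebra isomorphism from the double onto $\dd\oplus\dd$ \cite{RS}.
\end{itemize}

\begin{lemma}\label{lem:dressing}
Let $v_x(m)$ be the left translate of $X\in\mm$. Then, modulo the center of $\wt\g$,
\[
db_+(X)-db_-(X)\equiv\Ad_{b_+(m)}^{-1}\bar x-\Ad_{b_-(m)}^{-1}\bar x.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:group} and connectedness, $m$ acts on $\dd\oplus\dd$ by $(\Ad_{b_+(m)},\Ad_{b_-(m)})$, trivially on the center. So $(\Ad_{b_+(m)}^{-1}x,\Ad_{b_-(m)}^{-1}x)$ differs from $(r_+X,r_-X)$ by a diagonal element. Subtract the second coordinate from the first and project to $\g$.
\end{proof}

\subsection{The leaves of $M$}
Let $\mu=b_+b_-^{-1}:M\to\wt G$, and let $\bar\mu$ be its composite with $\wt G\to G$. Define
\[
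C=\{K_\lambda L_{\lambda'}:\lambda,\lambda'\in\Lambda,\ k_\lambda+l_{\lambda'}\in\zz\},\qquad
S=\Hom(C,\C^\times).
\]
By \eqref{eq:torus}, the elements of $C$ Poisson commute with $Z$. Since $t$ is integral, $C$ has rank $\dim\zz$. Evaluation on $C$ gives a homomorphism $c:M\to S$, and we set $j=(\bar\mu,c)$.

\begin{proof}[Proof of Theorem \ref{thm:A}\rm(c)]
Write $b_\pm(m)=n_\pm s_\pm$ with $n_\pm\in N^\pm$ and $s_\pm\in T$. Then $\mu(m)=n_+(s_+s_-^{-1})n_-^{-1}$. So $j$ is the product of isomorphisms on the unipotent factors and of the homomorphism of tori dual to
\begin{equation}\label{eq:isogeny}
Q\oplus C\longrightarrow\{K_\lambda L_{\lambda'}:\lambda,\lambda'\in\Lambda\}\simeq\Lambda\oplus\Lambda,
\qquad(\gamma,g)\longmapsto K_\gamma L_\gamma\,g.
\end{equation}
This map is injective with finite cokernel, because $\dd_0=(\dd_0\cap\g)\oplus\zz$. Thus $j$ is a finite \'etale Galois covering of $G^\circ\times S$.

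By Lemma \ref{lem:dressing}, the derivative of $\bar\mu$ along $v_x$ is $\bar x\bar\mu-\bar\mu\bar x$. The derivative of $c$ along $v_x$ is zero. Hence $dj$ maps the tangent space of the leaf through $m$ isomorphically onto that of the conjugacy class of $j(m)$. So the leaves are the connected components of the manifolds $j^{-1}(\cO\times\{s\})$.

Every conjugacy class $\cO$ meets a Borel subgroup contained in $G^\circ$. So $\cO\cap G^\circ$ is a non-empty Zariski open subset of the irreducible variety $\cO$, and is connected. Therefore the Galois group permutes the components over it transitively.
\end{proof}

\begin{remark}\label{rem:rank1}
Let $\theta=1$, $\Phi_+=\{\gamma\}$ and $\Lambda=Q$. Then $C$ is generated by $K_\gamma L_\gamma^{-1}$. The preimage of the identity under $j$ consists of the two points $E_\gamma=F_\gamma=0$, $K_\gamma=L_\gamma=\pm1$. Each of them is a leaf.
\end{remark}

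\begin{corollary}\label{cor:bij}
Suppose that $\Lambda/Q$ is torsion-free. Then the family $\qf$ can be chosen so that $j$ lifts to an isomorphism of varieties from $M$ onto the big cell of a connected reductive group $\wh G$ isogenous to $G\times S$. The leaves then correspond bijectively to the conjugacy classes of $\wh G$, and each leaf is isomorphic to a dense open subset of its class.
\end{corollary}

\begin{proof}
Extend the simple roots to a basis $\lambda_1,\dots,\lambda_\theta$ of $\Lambda$. Let $t'(\lambda_a,\lambda_b)$ be $(\lambda_a,\lambda_b)$ if $a>b$, be $\frac12(\lambda_a,\lambda_a)$ if $a=b$, and be $0$ if $a<b$. Replace $t$ by a positive multiple $pt'$ that is integral on $\Z^\I$. On the Dynkin diagram of $\qf$ this only substitutes $(1-\hbar)^p$ for $1-\hbar$, so (H1) and (H2) still hold.

For simple $\gamma$, the values of $2\wh\gamma/(\gamma,\gamma)$ on the $k_{\lambda_a}$ and $l_{\lambda_a}$ are now $0$, $1$ or the integers $2(\lambda_a,\gamma)/(\gamma,\gamma)$. So the lattice $\Lambda\oplus\Lambda\subset\dd_0$, with roots $h_\gamma$ and coroots $2\wh\gamma/(\gamma,\gamma)$, is a root datum. Let $\wh G$ be its group.

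The inclusion \eqref{eq:isogeny} defines a central isogeny $\wh G\to G\times S$. Its restriction to the big cell is isomorphic to the covering $j$. The components of the preimage of a conjugacy class of $G\times S$ are conjugacy classes of $\wh G$. As before, each of them meets the big cell in a connected dense open subset.
\end{proof}

\subsection{Representations}
We use the theorem of Brown and Gordon \cite[Proposition 3.6, Theorem 4.2]{BG}: in a finitely generated complex Poisson order, the fibres over two points of one symplectic leaf are isomorphic algebras.

\begin{proof}[Proof of Theorem \ref{thm:A}\rm(d)]
Since $U$ has countable dimension, $Z$ acts by scalars on every irreducible module. Such a module is therefore a module over exactly one of the finite-dimensional algebras $\cH_z$. The statement about leaves follows from part (a) and the theorem just quoted.

For the last statement, let $s\in T$ and extend it to a character of $\Z^\I$. Define a character $\chi$ of $U$ by $\chi(e_i)=\chi(f_i)=0$ and $\chi(K_\lambda)=\chi(L_\lambda)^{-1}=s(\lambda)$. The automorphism $u\mapsto u_{(1)}\chi(u_{(2)})$ of $U$ induces right translation by $(s,s)$ on $M=B^+\times B^-$. The orbits of these translations are the fibres of $\mu$. So $\cH_z$ depends, up to isomorphism, only on the point $\mu(z)$ of the big cell of $\wt G$.

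The characters of $\wt G$ are the $\lambda\in\Lambda$ with $(\lambda,Q)=0$. They pull back under $\mu$ to the elements $K_\lambda L_\lambda\in C$, which are constant on leaves. So the derivative of $\mu$ along $v_x$ is exactly $\bar x\mu-\mu\bar x$, and $\mu$ maps each leaf onto an open subset of a conjugacy class of $\wt G$. Thus the isomorphism type of $\cH_z$ is locally constant on the intersection of each class with the big cell. That intersection is connected.
\end{proof}

\subsection{The Borel and unipotent subalgebras}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Elements of $Z^\geqslant$ and $Z^+$ lift to $\bU^\geqslant$ and $\bU^+$. So Proposition \ref{prop:closed} gives both Poisson orders.

Let $\chi$ be a character of $\bU^\geqslant$ with $\chi(e_i)=0$ and $\chi(K_i)\in\C^\times$. The automorphisms $u\mapsto\chi(u_{(1)})u_{(2)}$ and $u\mapsto u_{(1)}\chi(u_{(2)})$ induce the left and right translations by $T$ on $B^+$, and the first preserves $\bU^+$. They are defined over $R$, so these translations are Poisson and preserve the isomorphism types of the fibres. The invariants of the right translations are $Z^+=\C[B^+/T]$. By the theorem of Brown and Gordon, it remains to find the torus orbits of leaves.

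The map $b_+:M\to B^+$ is a Poisson homomorphism. So the $v_x$ with $x$ in the span of $\n^-$ and the $k_\lambda$ descend to $B^+$, where they span the tangent spaces to the leaves. For such $x$ we have $\bar x\in\mathfrak b^-=\operatorname{Lie}B^-$, and Lemma \ref{lem:dressing} gives
\[
db_+(X)\equiv\Ad_{b_+(m)}^{-1}\bar x\pmod{\mathfrak b^-}.
\]
Hence the projection $B^+\to B^+/T\subset\wt G/B^-$ sends $v_x$ to the vector field by which $\bar x$ acts on $\wt G/B^-$. Together with the left action of $T$, these fields span the tangent spaces to the Schubert cells $B^-wB^-/B^-$. Each Schubert cell meets $B^+/T$ in a non-empty open subset, which is connected. The preimages of these subsets in $B^+$ are therefore the $T\times T$-orbits of leaves.

By \eqref{eq:torus}, $v_{k_\lambda}$ is the field of conjugation by $t(\lambda,\cdot)\in\operatorname{Lie}T$. If $t|_{Q\times Q}$ is non-degenerate, these fields generate the whole conjugation action of $T$. Then either copy of $T$ suffices, which completes (a).

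The algebra $Z^\geqslant$ is generated by $Z^+$ and the $K_\lambda$, and on $B^+/T$ conjugation by $T$ is the left action. So the Hamiltonian fields of $Z^+$ and the left action of $T$ already span the tangent spaces to the Schubert cells. This proves (b). The proof with the signs exchanged is the same.
\end{proof}

\end{document}
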